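# Patches for nonlocal transport equations with non-odd kernels: global regularity and the exact rate of loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study patch solutions of $\partial_t\rho+(k*\rho)\cdot\nabla\rho=0$ in $\mathbb R^n$, where $k$ is homogeneous of degree $1-n$. Cantero, Mateu, Orobitg and Verdera proved that $C^{1,\gamma}$ boundary regularity persists when $k$ is odd and $C^2$. We remove the symmetry assumption. Smooth patches stay smooth for all time for every smooth kernel. For kernels in $W^{m,\infty}_{\rm loc}$, the class $C^{m,\gamma}$ is preserved if and only if the even part of $k$ is divergence free. Otherwise the local Hölder exponent of the boundary changes along trajectories at an explicit rate. The solutions are unique among all bounded integrable weak solutions.

## 1. Introduction

Let $n\ge2$ and let $k:\mathbb R^n\setminus\{0\}\to\mathbb R^n$ be positively homogeneous of degree $1-n$. We consider
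$$
\partial_t\rho+v\cdot\nabla\rho=0,\qquad v=k*\rho,\qquad \rho(\cdot,0)=\chi_{D_0}.\tag{1}
$$
A *$C^s$ domain* is a nonempty bounded open set, not necessarily connected, that near each boundary point is the region below a $C^s$ graph in suitable orthonormal coordinates. We write $C^{m+\gamma}=C^{m,\gamma}$.

### Known results

For the planar Euler kernel, global persistence of Hölder regularity of the boundary is due to Chemin [9] and Bertozzi–Constantin [2]; see also Radu [17] for higher regularity. Bertozzi, Garnett, Laurent and Verdera [3] treated the Newtonian aggregation kernel. The best result for general kernels is the following.

> **Theorem** (Cantero–Mateu–Orobitg–Verdera [8]). If $k$ is odd and $C^2$ off the origin, every $C^{1,\gamma}$ domain evolves under (1) through $C^{1,\gamma}$ domains for all time. The solution is unique among characteristic functions of such domains.

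Verdera [20] gave another proof in the plane. For the planar kernels $L\nabla N$, with $L$ linear and $N$ the Newtonian potential, Cantero and Magaña [7] developed the $W^{2,p}$ theory and determined when $C^2$ regularity persists, building on Kiselev–Luo [13]. Uniqueness of bounded weak solutions for the Cauchy kernel was proved in [6]. Non-homogeneous planar kernels with radial stream functions are studied in [14, 15, 19].

All these kernels are odd. Cantero [5] allows non-odd kernels, but for Hölder continuous densities rather than patches. Oddness is what makes the velocity of a smooth patch Lipschitz. Without it, $\nabla v$ in general diverges logarithmically at the boundary, and the scheme of [2, 8] does not apply.

### New results

Throughout, $m\ge1$ is an integer, $0<\gamma<1$, and
$$k\in W^{m,\infty}_{\rm loc}(\mathbb R^n\setminus\{0\};\mathbb R^n).$$
For $m=1$ this only asks that $k$ be Lipschitz on the unit sphere. Define
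$$
a(\nu)=\int_{S^{n-1}\cap\nu^\perp}k(\theta)\cdot\nu\,d\mathcal H^{n-2}(\theta)\quad(\nu\in S^{n-1}),\qquad \lambda=\max|a|.\tag{2}
$$
For $n=2$ the integral is a sum of two terms. The function $a$ is odd, and it depends only on the even part $k_{\rm ev}(x)=\frac12(k(x)+k(-x))$. In particular, $\lambda=0$ for odd kernels.

A *weak solution* on $[0,T]$ is a function $\rho\in L^\infty(0,T;L^1\cap L^\infty)$ such that, with $v=k*\rho$,
$$
\int_0^T\!\!\int\rho\,\big(\partial_t\varphi+\operatorname{div}(\varphi v)\big)+\int_{D_0}\varphi(\cdot,0)=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n\times[0,T)).
$$
A *patch solution* on $[0,T]$ is a measurable family of uniformly bounded open sets with $D_t=X_t(D_0)$, where $X$ is the flow of $k*\chi_{D_t}$. Section 2.1 shows that both notions make sense. We write $\Gamma_t=\partial D_t$, and $\nu$ denotes the outer unit normal.

**Theorem 1 (existence, uniqueness, regularity).** Let $D_0$ be a $C^{m,\gamma}$ domain and $T_*=(m+\gamma-1)/\lambda\in(0,\infty]$. There is a unique patch solution on $[0,T_*)$, and $\chi_{D_t}$ is the only weak solution of (1) on $[0,T]$ for each $T<T_*$. Moreover:

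1. If $\lambda=0$, then $D_t$ is a $C^{m,\gamma}$ domain for all $t\ge0$. Its $C^{m,\gamma}$ character, defined in (6), is at most $\exp(Ce^{Ct})$.
2. If $\lambda>0$, then $D_t$ is a $C^{m,\gamma-\lambda t}$ domain for $t<\gamma/\lambda$. For every $t<T_*$ it is a $C^s$ domain for all $1<s<m+\gamma-\lambda t$.
3. If $k$ is $C^\infty$ off the origin and $D_0$ is a $C^\infty$ domain, then the solution is global and every $D_t$ is a $C^\infty$ domain, whatever the value of $\lambda$.

Negative times are covered by replacing $k$ with $-k$.

The loss in part 2 can be computed. For $\xi\in\Gamma_0$ let
$$\mathfrak s(\xi,t)=\sup\{s:\ \Gamma_t\text{ is }C^s\text{ in a neighbourhood of }X_t(\xi)\}.$$

**Theorem 2 (evolution of the Hölder exponent).** Let $D_0$ be a $C^{m,\gamma}$ domain and $\xi\in\Gamma_0$. On $[0,\gamma/\lambda)$ the function $t\mapsto\min\{\mathfrak s(\xi,t),m+1\}$ is continuous, and wherever $\mathfrak s(\xi,t)<m+1$,
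$$
\frac{d}{dt}\,\mathfrak s(\xi,t)=a\big(\nu(X_t(\xi),t)\big).
$$

**Theorem 3 (classification and sharpness).** The following are equivalent:

- (a) $\operatorname{div}k_{\rm ev}=0$ off the origin;
- (b) $\lambda=0$;
- (c) every $C^{m,\gamma}$ domain evolves through $C^{m,\gamma}$ domains for all time.

If they fail, there are a $C^{m,\gamma}$ domain and a point $\xi\in\Gamma_0$ with $\mathfrak s(\xi,t)=m+\gamma-\lambda t+O(t^2)$ as $t\downarrow0$.

For $k(x)=|x|^{1-n}e_n$ there is a $C^{1,\gamma}$ domain whose evolution leaves every class $C^{1,\varepsilon}$ exactly at time $T_*=\gamma/\lambda$.

Thus oddness in [8] is replaced by a necessary and sufficient condition, and no condition is needed for smooth kernels and smooth patches. Even for odd kernels, Theorem 1 improves [8]: it lowers the kernel regularity from $C^2$ to Lipschitz, covers every $C^{m,\gamma}$, and enlarges the uniqueness class.

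An even kernel with $\lambda=0$ is
$$
k(x)=\frac{x_n\,x}{|x|^{n+1}}=\frac1{n-1}\Big(\frac{e_n}{|x|^{n-1}}-\nabla\frac{x_n}{|x|^{n-1}}\Big).
$$
Up to a constant, it is the kernel of $(-\Delta)^{1/2}v+\nabla p=\rho e_n$, $\operatorname{div}v=0$. Theorem 1 therefore gives global $C^{m,\gamma}$ patch regularity for the critical fractional Stokes-transport system studied by Cobb [11].

### Method

We estimate the velocity only on the boundary, after splitting the kernel at the scale at which the boundary is a single graph with bounded norms. Let $W$ be the difference, between two boundary particles at distance $h$, of the normal or of one of its tangential derivatives. Proposition 6 gives
$$\dot W=-a(\nu)\log(1/h)\,W+\text{terms that lose no regularity}.$$
All the regularity statements follow from this estimate.

The logarithmic Gronwall argument is in the spirit of [2, 9]. Evolution equations for the normal and the curvature are used in [7, 13]. Time-dependent Hölder exponents go back to the losing estimates of Bahouri–Chemin [1].

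## 2. Preliminaries

### 2.1. The kernel

For a unit vector $\nu$ put
$$\mu_k(\nu;r,R)=\int_{\nu^\perp\cap\{r<|z|<R\}}k(z)\cdot\nu\,d\mathcal H^{n-1}(z).$$
By homogeneity, $\mu_k(\nu;r,R)=a(\nu)\log(R/r)$. Hence, for some $A$,
$$|\nabla^jk(x)|\le A|x|^{1-n-j}\qquad(0\le j\le m),\tag{K1}$$
$$|\mu_k(\nu;r,R)|\le A+\lambda\log(R/r)\qquad(0<r\le R\le1).\tag{K2}$$

Let $\ell(r)=r\log(e+1/r)$. By (K1) and the standard splitting of the integral, for $g\in L^1\cap L^\infty$,
$$
\|k*g\|_\infty\le C\|g\|_1^{1/n}\|g\|_\infty^{1-1/n},\qquad |k*g(x)-k*g(x')|\le C\|g\|_{L^1\cap L^\infty}\,\ell(|x-x'|).\tag{3}
$$
So our velocities have unique flows of homeomorphisms. We will use Osgood's lemma: a bounded function $z\ge0$ with $z(t)\le C\int_0^t\ell(z)$ vanishes.

The distribution $\partial_ik$ is a multiple of $\delta_0$ plus a principal value kernel of degree $-n$ that is bounded and has mean zero on the sphere. Such kernels define operators that are bounded on $L^2$ (Calderón–Zygmund [4]) and of weak type $(1,1)$ (Seeger [18]). Marcinkiewicz interpolation and duality give
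$$
\|\nabla(k*g)\|_p\le Cp\,\|g\|_p\qquad(2\le p<\infty).\tag{4}
$$

Let $k^\varepsilon=k*\psi_\varepsilon$, where $\psi_\varepsilon$ is a standard mollifier supported in $B(0,\varepsilon)$ and $\varepsilon<1/2$. The kernel $k^\varepsilon$ and all its derivatives are bounded. For $j\le m$:

- if $|x|\le2\varepsilon$, then $|\nabla^jk^\varepsilon|\le CA\varepsilon^{1-n-j}$;
- if $|x|\ge2\varepsilon$, then $|\nabla^jk^\varepsilon|\le CA|x|^{1-n-j}$ and $|k^\varepsilon-k|\le CA\varepsilon|x|^{-n}$.

Integrating over a hyperplane gives
$$
\big|\mu_{k^\varepsilon}(\nu;r,R)-\mu_k\big(\nu;\max(r,2\varepsilon),\max(R,2\varepsilon)\big)\big|\le CA.\tag{5}
$$
After enlarging $A$, all the $k^\varepsilon$ satisfy (K1) and (K2) with the same $A$ and the same $\lambda$.

**Lemma 4.** The function $a$ is Lipschitz. It vanishes identically if and only if $\operatorname{div}k_{\rm ev}=0$ off the origin.

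*Proof.* The function $F=\operatorname{div}k_{\rm ev}$ is odd, homogeneous of degree $-n$, and bounded on the sphere. Apply the divergence theorem on $\{1<|x|<2,\ x\cdot\nu>0\}$. The fluxes through the two hemispheres cancel by homogeneity, so
$$a(\nu)=-\int_{S^{n-1}\cap\{\theta\cdot\nu>0\}}F(\theta)\,d\theta.$$
Thus $a$ is Lipschitz, and $F=0$ implies $a=0$.

The converse is the classical injectivity of the hemispherical transform on odd functions. If $Y$ is a spherical harmonic of odd degree $j$, the Funk–Hecke formula gives $\int aY=c_j\int FY$. By Rodrigues' formula, $c_j$ is a nonzero multiple of
$$\int_0^1\frac{d^j}{dt^j}(1-t^2)^{j+\frac{n-3}2}\,dt=\pm(j-1)!\binom{j+\frac{n-3}2}{\frac{j-1}2}\ne0.$$
So if $a=0$, the odd function $F$ is orthogonal to all odd harmonics and vanishes. ∎

### 2.2. Geometry

Let $D$ be a $C^{m,\gamma}$ domain with boundary $\Gamma$ and surface measure $\sigma$. Let $\mathcal D=(I-\nu\otimes\nu)\nabla$ be the tangential gradient, acting componentwise on tensors. Set
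$$
H_j=\mathcal D^j\nu,\qquad H=(H_0,\dots,H_{m-1}),\qquad q_{m,\gamma}(\Gamma)=\max_{0\le j<m}[H_j]_\gamma^{1/(j+\gamma)}.\tag{6}
$$
Here $[\,\cdot\,]_\gamma$ is the Hölder seminorm on $\Gamma$ for the *Euclidean* distance. The quantity $q_{m,\gamma}$ scales like an inverse length. It also controls the distance between different sheets of $\Gamma$, as the next lemma shows.

**Lemma 5.** Suppose $q_{m,\gamma}(\Gamma)\le1$ and $\gamma\ge\gamma_*>0$. Define $r_0$ by $(2r_0)^{\gamma_*}=1/4$. Given $x\in\Gamma$, take orthonormal coordinates $(u,y_n)$ centred at $x$ with $\nu(x)=e_n$, and let $Q=\{|u|<r_0,\ |y_n|<r_0\}$. Then
$$D\cap Q=\{y_n<f(u)\}\cap Q,\qquad f(0)=0,\quad\nabla f(0)=0,\quad|\nabla f|\le\tfrac13 .$$
Put $\Phi(u)=(u,f(u))$ and $J=(\partial^\alpha f)_{1\le|\alpha|\le m}$. There is a universal smooth map $\Psi$ with $H\circ\Phi=\Psi(J)$. With $C=C(n,m,\gamma_*)$,
$$
\|H\|_\infty+\|f\|_{C^{m,\gamma}}\le C,\qquad |J(u)-J(w)|\le C|H(\Phi(u))-H(\Phi(w))|.\tag{7}
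$$
Also $\sigma(\Gamma\cap B)\le C$ for every unit ball $B$.

*Proof.* On $\Gamma\cap Q$ we have $|\nu-e_n|\le1/4$. An upward vertical segment in $Q$ therefore exits $D$ transversally whenever it meets $\Gamma$, so it meets $\Gamma$ at most once. Hence $\Gamma\cap Q$ is a graph, with slope at most $1/3$, over an open set containing $0$.

Along a ray from $0$ we have $|f(u)|\le|u|/3$ as long as $f$ is defined. Since $\Gamma$ is closed, $f$ is defined on the whole ball $|u|<r_0$. This gives the graph representation, and the area bound follows by covering.

For a function $g$ on $\Gamma$ and $i<n$,
$$
\partial_if=-\frac{\nu_i}{\nu_n}\circ\Phi,\qquad\partial_i(g\circ\Phi)=\Big(\mathcal D_ig-\frac{\nu_i}{\nu_n}\mathcal D_ng\Big)\circ\Phi .
$$
Conversely, $\nu\circ\Phi$ is a smooth function of $\nabla f$, and $(\mathcal Dg)\circ\Phi$ is the tangential projection of $(\nabla(g\circ\Phi),0)$. By induction, $H\circ\Phi=\Psi(J)$ and $J=\Theta(H\circ\Phi)$, where $\Psi$ is smooth and $\Theta$ is smooth on $\{\nu_n>0\}$. So (7) follows once $H$ is bounded.

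We have $|H_0|=1$. Let $1\le j<m$, let $g$ be a component of $H_{j-1}$, and let $\tau$ be the unit tangent vector in the direction of $\mathcal Dg(x)$. Since $[\mathcal Dg]_\gamma\le1$,
$$\frac d{dr}g(\Phi(r\tau))\ge|\mathcal Dg(x)|-2\qquad(0<r<r_0).$$
Thus $|\mathcal Dg(x)|\le2+2\|g\|_\infty/r_0$. As $x$ is arbitrary, induction on $j$ bounds $H$. ∎

## 3. The main estimate

When $\Gamma$ is moved by a smooth velocity field, a dot denotes the time derivative along trajectories. For $y\in\Gamma$ define
$$
\omega_y(r)=\sup_{y'\in\Gamma,\ |y'-y|\le r}|H(y')-H(y)|,\qquad I_y(h)=\int_0^\infty\omega_y(r)\min\Big(1,\frac hr\Big)\frac{dr}r .
$$
Note that $\omega_y(h)\le I_y(h)$, and that $I_y(ch)\le cI_y(h)$ for $c\ge1$. We will also use
$$
\int_0^\infty r^p\min\Big(1,\frac hr\Big)\frac{dr}r=\frac{h^p}{p(1-p)}\qquad(0<p<1).\tag{8}
$$

**Proposition 6.** Let $k\in C^\infty(\mathbb R^n;\mathbb R^n)$ be any kernel satisfying (K1). Let $D$ be a $C^{m,\gamma}$ domain with $q_{m,\gamma}(\Gamma)\le1$ and $\gamma\ge\gamma_*$, moving with instantaneous velocity $v=k*\chi_D$. Put $L=\log(e+\operatorname{diam}D)$. For distinct $x,x'\in\Gamma$ let $h=|x-x'|$ and $W=H(x)-H(x')$. Then
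$$
|v(x)-v(x')|\le CLh,\qquad|\dot H(x)|\le CL.\tag{9}
$$
If $h\le1$, then
$$
\big|\dot W+\mu_k(\nu(x);h,1)\,W\big|\le CL\,\big(h+I_x(h)+I_{x'}(h)\big).\tag{10}
$$
The constant $C$ depends only on $n,m,A,\gamma_*$.

*Proof.* Condition (K1) is invariant under orthogonal changes of coordinates, so we may use the coordinates of Lemma 5 at $x$. Put
$$r_1=r_0/4,\qquad V=v\circ\Phi=(V',V_n),\qquad\mathcal E=h+I_x(h)+I_{x'}(h),$$
and, when $h\le1$, put $\mu=\mu_k(e_n;h,1)$.

Until the last step, assume $h<r_1$. Then $x'=\Phi(u')$ with $|u'|\le h$. For a function $g$ of $u$, write $\langle g\rangle=g(0)-g(u')$. By (7),
$$
|\langle J\rangle|\le C|W|\le C\min(h^\gamma,\mathcal E).\tag{11}
$$
We claim that, for $1\le|\alpha|\le m$,
$$
|\partial^\alpha V|\le CL\ \text{ on }\{|u|<r_1\},\qquad\langle\partial^\alpha V_n\rangle=-\mu\langle\partial^\alpha f\rangle+O(L\mathcal E).\tag{12}
$$
Choose a smooth cutoff $\phi$ supported in $B(0,r_1)$ and equal to $1$ on $B(0,r_1/2)$. Split $k=k^0+k^1$ with $k^0=\phi k$. Split $v=v^0+v^1$ and $V=V^0+V^1$ accordingly.

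*Step 1: the far part.* For $1\le j\le m$ we have $|\nabla^jk^1(y)|\le C(1+|y|)^{-n}$. Recall that $\nabla\chi_D=-\nu\sigma$. At any point $p$ of the convex hull of $\overline D$,
$$
|\nabla^jv^1(p)|\le C\int_D\frac{dy}{(1+|p-y|)^n}\le CL,\qquad|\nabla^{m+1}v^1(p)|\le C\int_\Gamma\frac{d\sigma(y)}{(1+|p-y|)^n}\le CL.
$$
The last inequality uses the area bound in Lemma 5.

By the chain rule, $\partial^\alpha V^1$ is a sum of terms $(\nabla^jv^1)\circ\Phi$, with $1\le j\le m$, multiplied by polynomials in $J$. With (11), this gives $|\partial^\alpha V^1|\le CL$ and $|\langle\partial^\alpha V^1\rangle|\le CL\mathcal E$.

*Step 2: the structure of the near part.* Let $|u|<r_1$, so that $B(\Phi(u),r_1)\subset Q$. Write $\Delta_zg(u)=g(u)-g(u-z)$ for $z\in\mathbb R^{n-1}$. Since $\nu\,d\sigma=(-\nabla f(w),1)\,dw$ and $\partial_i\Phi=(e_i,\partial_if)$,
$$
\partial_iV^0(u)=-\int_{|z|<r_1}k^0\big(z,\Delta_zf(u)\big)\,\Delta_z\partial_if(u)\,dz .
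$$
Differentiating in $u$ gives $\partial^\alpha V^0=-\mathcal T(\partial^\alpha f)+R_\alpha$, where
$$
\mathcal Tg(u)=\int_{|w|<r_0}K(u,w)\big(g(u)-g(w)\big)\,dw,\qquad K(u,w)=k^0(\Phi(u)-\Phi(w)).
$$
The remainder $R_\alpha$ is a linear combination of the integrals
$$
\int_{|z|<r_1}(\partial_n^{\,l-1}k^0)(z,\Delta_zf)\prod_{i=1}^l\Delta_z\partial^{\beta_i}f\,dz,\qquad 2\le l\le m,\quad|\beta_i|\ge1,\quad\sum_i\beta_i=\alpha .
$$
In these integrals $|\beta_i|\le m-1$. By (7),
$$|\Delta_z\partial^{\beta_i}f|\le C|z|,\qquad|\nabla_u\Delta_z\partial^{\beta_i}f|+|\nabla_u\Delta_zf|\le C|z|^\gamma .$$
By (K1), each integrand and its $u$-gradient are $O(|z|^{1-n+\gamma})$, which is locally integrable in $\mathbb R^{n-1}$. Hence $|R_\alpha|\le C$ and $|\langle R_\alpha\rangle|\le Ch$.

*Step 3: the leading term.* Let $g=\partial^\alpha f$. Since $|K(u,w)|\le C|u-w|^{1-n}$ and $\|g\|_{C^\gamma}\le C$, we have $|\mathcal Tg|\le C$. This proves the first part of (12). Next,
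$$
\begin{aligned}
\langle\mathcal Tg\rangle={}&\int_{|w|\le2h}\Big[K(0,w)\big(g(0)-g(w)\big)-K(u',w)\big(g(u')-g(w)\big)\Big]dw\\
&+\int_{2h<|w|<r_0}\big(K(0,w)-K(u',w)\big)\big(g(u')-g(w)\big)\,dw\\
&+\langle g\rangle\int_{2h<|w|<r_0}K(0,w)\,dw .
\end{aligned}
$$
By (7),
$$|g(0)-g(w)|\le C\omega_x(2|w|),\qquad|g(u')-g(w)|\le C\omega_{x'}(2|u'-w|).$$
So the first integral is $O(I_x(h)+I_{x'}(h))$. For $|w|>2h$ we have $|K(0,w)-K(u',w)|\le Ch|w|^{-n}$, so the second integral is $O(I_{x'}(h))$.

For the third, $|f(w)|\le C|w|^{1+\gamma}$ gives
$$K(0,w)=k^0(-w,0)+O(|w|^{1-n+\gamma}).$$
The annuli $h<|w|<2h$ and $r_1/2<|w|<1$ contribute $O(1)$ to $\int|k(-w,0)|\,dw$. Therefore
$$e_n\cdot\int_{2h<|w|<r_0}K(0,w)\,dw=\mu+O(1).$$
With (11), we obtain $e_n\cdot\langle\mathcal Tg\rangle=\mu\langle g\rangle+O(\mathcal E)$. This completes the proof of (12).

*Step 4: the motion of the jet.* Keep the coordinates fixed while $\Gamma$ moves. The graph satisfies $\partial_tf+V'\cdot\nabla f=V_n$. Applying $\partial^\alpha$, we find that along trajectories
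$$
\dot J_\alpha=\partial^\alpha V_n-\nabla f\cdot\partial^\alpha V'-\sum_{0<\beta<\alpha}\binom\alpha\beta\,\partial^\beta V'\cdot\nabla\partial^{\alpha-\beta}f .\tag{13}
$$
This computation is valid for smooth $f$. Smooth diffeomorphisms preserve contact of order $m$, so both sides of (13) at a point depend only on $v$ and on the $m$-jet of $f$ there. Replacing $f$ by its Taylor polynomial, with $v$ fixed, proves (13) for $f\in C^m$.

By (12) and (13), $|\dot J|\le CL$. Hence $\dot H=D\Psi(J)\dot J$ is bounded by $CL$.

For $0<\beta<\alpha$, (12) shows that $\partial^\beta V$ is $CL$-Lipschitz. Also $\nabla f(0)=0$, so $|\nabla f(u')|\le|\langle J\rangle|$. Subtracting (13) at the two points and using (11) and (12) gives
$$\langle\dot J\rangle=-\mu\langle J\rangle+O(L\mathcal E).$$
Consequently,
$$
\dot W=D\Psi(J(0))\langle\dot J\rangle+O(L|\langle J\rangle|)=-\mu\big(W+O(|\langle J\rangle|^2)\big)+O(L\mathcal E).
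$$
Since $|\mu|\,|\langle J\rangle|\le Ch^\gamma\log(1/h)\le C$, this is (10). The first bound in (9) follows from $|\nabla V|\le CL$.

*Step 5: the case $h\ge r_1$.* The bound on $\dot H(x)$ did not involve $x'$. We have $|v^0|\le C$, and $v^1$ is $CL$-Lipschitz on the convex hull of $\overline D$. This gives (9). If $r_1\le h\le1$, the left side of (10) is at most $CL\le C'Lh$. ∎

**Scaling.** Suppose instead that $q_{m,\gamma}(\Gamma)\le1/\delta$. We apply Proposition 6 to the domain $D/\delta$ and the kernel $\delta^{n-1}k(\delta\,\cdot)$. This kernel satisfies (K1) with the same $A$. It generates the velocity $v(\delta\,\cdot)/\delta$, so time is not rescaled. In (9) and (10), $H_j$ becomes $\delta^jH_j$, $h$ becomes $h/\delta$, the coefficient of $W$ becomes $\mu_k(\nu(x);h,\delta)$, and $L=\log(e+\operatorname{diam}D/\delta)$.

## 4. Existence

**Proposition 7.** Let $D_0$ be a $C^{m,\gamma}$ domain, let $\lambda T<\gamma$, and put $\gamma(t)=\gamma-\lambda t$. There is a patch solution on $[0,T]$ that is also a weak solution. Each $D_t$ is a $C^{m,\gamma(t)}$ domain, and
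$$
q_{m,\gamma(t)}(\Gamma_t)\le\exp(Ce^{Ct}).\tag{14}
$$
The constant depends only on $n,m,A,\lambda,\gamma,\gamma(T)$ and $D_0$. In particular, it is independent of $T$ when $\lambda=0$.

*Proof.* *Step 1: the regularized problem.* Consider
$$
\partial_tX_t(\xi)=\int_{D_0}k^\varepsilon\big(X_t(\xi)-X_t(\zeta)\big)\det\nabla X_t(\zeta)\,d\zeta,\qquad X_0=\mathrm{id}.
$$
This is an ODE for $X_t-\mathrm{id}$ in $C^1_b(\mathbb R^n;\mathbb R^n)$, and its right side is Lipschitz on bounded sets. Its local solution is the flow of a field $v$ that is smooth in space with bounded derivatives. So $X_t$ is a smooth orientation-preserving diffeomorphism, and $v=k^\varepsilon*\chi_{D_t}$ with $D_t=X_t(D_0)$.

By (3), $\|v\|_\infty\le C\operatorname{diam}D_t$. Hence, uniformly in $\varepsilon$,
$$\operatorname{diam}D_t\le e^{Ct}\operatorname{diam}D_0 .$$
Since $\|\nabla^jv\|_\infty\le C_{\varepsilon,j}|D_t|$, the solution is global.

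*Step 2: a bound independent of $\varepsilon$.* For the regularized solution put
$$M(t)=\max\{e,\ q_{m,\gamma(t)}(\Gamma_t)\},\qquad\delta=1/M,\qquad L=\log(e+M\operatorname{diam}D_t).$$
The function $M$ is lower semicontinuous. It is bounded on $[0,T]$ for fixed $\varepsilon$, because the flow is smooth. Also $L\le C(1+t+\log M)$.

Follow two distinct boundary particles $x(t),x'(t)$. Let $h=|x-x'|$ and $W_j=H_j(x)-H_j(x')$, where $0\le j<m$. At each time apply Proposition 6 at scale $\delta$, with exponent $\gamma(t)$. In the rescaled picture $\omega_y(r)\le Cr^{\gamma(t)}$, so (8) bounds $I_y$. We use (10) and (K2) when $h\le\delta$, and (9) when $h>\delta$. This gives
$$
|\dot h|\le CLh,\qquad|\dot W_j|\le\Big(A+\lambda\log^+\frac\delta h\Big)|W_j|+CL\,M^{j+\gamma(t)}h^{\gamma(t)}.\tag{15}
$$
Let $Y=|W_j|\,h^{-\gamma(t)}$, so that $Y\le M^{j+\gamma(t)}$. Differentiating the exponent produces the term $\lambda Y\log h$. Thus, for almost every $t$,
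$$
\dot Y\le CL\,M^{j+\gamma(t)}+\lambda\Big(\log^+\frac\delta h+\log h\Big)Y\le CL\,M^{j+\gamma(t)},
$$
because the bracket equals $\log\max(\delta,h)\le L$.

Put $p(t)=m/(j+\gamma(t))>1$. Then $p\le C$ and $0\le\dot p\le C$, so
$$\frac d{dt}Y^p=pY^{p-1}\dot Y+\dot p\,Y^p\log Y\le CL\,M^m .$$
Integrate, and take the supremum over $j$ and over pairs of particles:
$$
M(t)^m\le U(t):=M(0)^m+C\int_0^t\big(1+\tau+\log M(\tau)\big)M(\tau)^m\,d\tau .
$$
Then $(\log U)'\le C(1+t+\log U)$. This proves (14) for the regularized solutions, uniformly in $\varepsilon$.

We now restore the superscript $\varepsilon$. From (15),
$$
C_T^{-1}|\xi-\zeta|\le|X^\varepsilon_t(\xi)-X^\varepsilon_t(\zeta)|\le C_T|\xi-\zeta|\qquad(\xi,\zeta\in\Gamma_0,\ t\le T).\tag{16}
$$
Let $G^\varepsilon(\xi,t)$ be the value of $H$ for $\Gamma_t^\varepsilon$ at $X_t^\varepsilon(\xi)$. By (7), (9), (14) and (16), the functions $G^\varepsilon$ are uniformly bounded, uniformly Lipschitz in $t$, and uniformly $\gamma(T)$-Hölder in $\xi$.

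*Step 3: the limit.* By (3), the fields $v^\varepsilon$ are uniformly bounded and uniformly log-Lipschitz on $[0,T]$. Along a sequence $\varepsilon\to0$, the maps $X_t^\varepsilon$ and their inverses therefore converge locally uniformly to homeomorphisms $X_t$ and $X_t^{-1}$. Put $D_t=X_t(D_0)$. Then $\Gamma_t^\varepsilon\to\Gamma_t$ in Hausdorff distance, and $\chi_{D^\varepsilon_t}\to\chi_{D_t}$ pointwise off $\Gamma_t$.

Fix $\xi\in\Gamma_0$ and $t$. By (14) and Lemma 5, $D_t^\varepsilon$ is a subgraph in a cylinder of fixed size centred at $X_t^\varepsilon(\xi)$, with uniform $C^{m,\gamma(t)}$ bounds. Every subsequence has a further subsequence along which the coordinate frames converge and the graphs converge in $C^m$. By the previous paragraph, the limiting subgraph is $D_t$ in the limiting cylinder.

Hence $D_t$ is a $C^{m,\gamma(t)}$ domain and
$$G^\varepsilon(\xi,t)\to G(\xi,t):=H(X_t(\xi),t).$$
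This convergence is uniform by equicontinuity, and (14) passes to the limit.

Since $|\Gamma_t|=0$, we have $\chi_{D^\varepsilon_t}\to\chi_{D_t}$ in every $L^p$ with $p<\infty$. By (3), $v^\varepsilon(t)\to v(t)=k*\chi_{D_t}$ uniformly, so $X$ is the flow of $v$. By (4), $\nabla v^\varepsilon(t)\to\nabla v(t)$ in $L^2$, with uniform bounds. We may thus pass to the limit in
$$
\int_{D^\varepsilon_t}\varphi(\cdot,t)-\int_{D_0}\varphi(\cdot,0)=\int_0^t\!\!\int_{D^\varepsilon_\tau}\big(\partial_\tau\varphi+\operatorname{div}(\varphi v^\varepsilon)\big).\tag{17}
$$
So $\chi_{D_t}$ is a weak solution. ∎

## 5. Uniqueness and the proof of Theorem 1

**Proposition 8.** Let $D_t$ be a patch solution on $[0,T]$ consisting of $C^{1,\beta}$ domains, with $\sup_tq_{1,\beta}(\Gamma_t)<\infty$ for some $\beta>0$. Let $\tilde\rho$ be a weak solution, or the characteristic function of any patch solution, with the same initial datum. Then $\tilde\rho=\chi_{D_t}$ almost everywhere, and the two flows coincide.

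*Proof.* Let $\tilde v=k*\tilde\rho$, with flow $\tilde X$.

*Step 1.* We show that
$$
\tilde\rho(x,t)=\chi_{D_0}(\tilde X_t^{-1}(x))\quad\text{for a.e. }(x,t)\text{ with }\tilde X_t^{-1}(x)\notin\Gamma_0.\tag{18}
$$
For patch solutions this holds by definition. For weak solutions we localize the usual argument for fields with exponentially integrable divergence; compare [10, 16].

Fix $\xi\notin\Gamma_0$, and let $c=\chi_{D_0}(\xi)$ and $y(t)=\tilde X_t(\xi)$. The DiPerna–Lions commutator lemma [12, §II.1] implies that, for a field in $L^1_tW^{1,1}_{\rm loc}$, every $C^1$ function of a bounded weak solution of the linear transport equation is again a weak solution. By (4), this applies to $\tilde v$. So $g=(\tilde\rho-c)^2$ is transported weakly by $\tilde v$, with datum $(\chi_{D_0}-c)^2$.

Let $C_0\ell$ be a modulus of continuity of $\tilde v$. Solve $\dot r=-2C_0\ell(r)$ with $0<r(0)<\operatorname{dist}(\xi,\Gamma_0)$. The solution stays positive. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The Lipschitz function $\varphi=\phi(|x-y(t)|/r(t))$ satisfies
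$$
\partial_t\varphi+\tilde v\cdot\nabla\varphi=\frac{\phi'}r\Big[\big(\tilde v(x)-\tilde v(y)\big)\cdot\frac{x-y}{|x-y|}-\frac{|x-y|}r\,\dot r\Big]\le0 .
$$
Put $z(t)=\int g\varphi\,dx$. Since $g\varphi$ vanishes initially,
$$z(t)\le\int_0^t\!\!\int g\varphi\,|\operatorname{div}\tilde v|\qquad\text{for a.e. }t.$$
By Hölder's inequality and (4), the inner integral is at most $Cp\,z^{1-1/p}$ for every $p\ge2$. Taking $p=2\log(e+1/z)$ bounds it by $C\ell(z)$. Osgood's lemma gives $z=0$.

Thus $\tilde\rho=c$ almost everywhere in an open tube around the trajectory of $\xi$. Countably many such tubes cover the set in (18), which proves (18).

*Step 2.* Let $\eta(t)=\|X_t-\tilde X_t\|_\infty$, which is bounded on $[0,T]$. Let
$$N_t=\{x:\operatorname{dist}(x,\Gamma_t)\le\eta(t)\}.$$
If $x=\tilde X_t(\xi)\notin N_t$, the segment from $x$ to $X_t(\xi)$ misses $\Gamma_t$. Hence $\xi\notin\Gamma_0$ and $\chi_{D_0}(\xi)=\chi_{D_t}(x)$. By (18), $\tilde\rho-\chi_{D_t}$ vanishes almost everywhere outside $N_t$.

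By Lemma 5, $\Gamma_t$ is covered by a bounded number of rotated $1$-Lipschitz graphs. So $|N_t|\le C\eta$ and $|N_t\cap B(x,r)|\le C\eta r^{n-1}$ for all $x$ and $r$. Splitting into the ball $B(x,\eta)$, dyadic shells up to radius $1$, and the rest, we get
$$
|v(x,t)-\tilde v(x,t)|\le C\int_{N_t}|x-y|^{1-n}dy\le C\ell(\eta(t)).
$$
With (3), this yields $\eta(t)\le C\int_0^t\ell(\eta)$. Hence $\eta=0$, and $N_t=\Gamma_t$ is a null set. ∎

**Proof of Theorem 1.** If $\lambda=0$, apply Propositions 7 and 8 for every $T$.

Let $\lambda>0$. The same propositions give the assertion for $t<\gamma/\lambda$. Fix a small $\varepsilon>0$. At time $(\gamma-\varepsilon)/\lambda$ the domain is $C^{m,\varepsilon}$. If $m\ge2$, it is therefore $C^{m-1,1-\varepsilon}$, and we restart Proposition 7 in that class for a time $(1-2\varepsilon)/\lambda$.

After $m-1$ restarts we have a patch solution up to time $T_*-(2m-1)\varepsilon/\lambda$. Its regularity exponent at time $t$ is at least $m+\gamma-\lambda t-2(m-1)\varepsilon$. It is a weak solution, because the limiting identities (17) add over consecutive intervals. By Proposition 8 it is unique, and in particular independent of $\varepsilon$. Letting $\varepsilon\to0$ proves part 2.

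For part 3, apply parts 1 and 2 with arbitrarily large $m$. The number $\lambda$ does not depend on $m$. ∎

**Remark.** In Sections 3–5, homogeneity was used only through (K1), (K2) and (4), and (4) was needed only for the statements about weak solutions. The assertions of Theorem 1 about patch solutions therefore hold for every kernel satisfying (K1) and (K2). For part 3, (K1) is required for each $m$, with $A$ depending on $m$. In particular, part 1 holds for all odd kernels satisfying (K1), homogeneous or not.

## 6. Proof of Theorem 2

By dilation invariance we may assume $\operatorname{diam}D_0\le1$. Fix $T<\gamma/\lambda$ and put $\gamma_1=\gamma-\lambda T$. Constants may now depend on the solution on $[0,T]$.

Recall that $G(\xi,t)=H(X_t(\xi),t)$, and put $b(\xi,t)=a(\nu(X_t(\xi),t))$. By Section 4 and Lemma 4, both functions are Lipschitz in $t$ and $\gamma_1$-Hölder in $\xi$. Also $|b|\le\lambda$. Define
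$$
\mathcal I_\xi(d,t)=\int_0^\infty\ \sup_{\zeta\in\Gamma_0,\ |\zeta-\xi|\le r}|G(\zeta,t)-G(\xi,t)|\ \min\Big(1,\frac dr\Big)\frac{dr}r .
$$

*Step 1: the main estimate for the limit solution.* Let $\xi\ne\zeta$ in $\Gamma_0$. Put $d=|\xi-\zeta|$ and $W(t)=G(\xi,t)-G(\zeta,t)$. We claim that for almost every $t$,
$$
\Big|\dot W+b(\xi,t)\log\frac1d\;W\Big|\le C\big(d+\mathcal I_\xi(d,t)+\mathcal I_\zeta(d,t)\big).\tag{19}
$$
By (14), Proposition 6 applies to all the regularized solutions at one fixed scale $\delta\le1$. By (16), the distance $h$ between the two particles is comparable to $d$. If $h\le\delta$ and $\varepsilon$ is small compared with $d$, then (5) gives
$$\mu_{k^\varepsilon}(\nu;h,\delta)=a(\nu)\log(1/d)+O(1).$$
So (10) and (16) give (19) for the regularized solution, with $C$ independent of $\varepsilon,\xi,\zeta$. If $h>\delta$, then $d$ is bounded below, and the same inequality follows from (9).

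Integrate over an arbitrary time interval and let $\varepsilon\to0$. We have $G^\varepsilon\to G$ uniformly, and the suprema in $\mathcal I$ are dominated by $Cr^{\gamma_1}$. This gives the integrated form of (19). Lebesgue differentiation gives (19).

*Step 2: propagation of a variable exponent.* Let $t_0,t_1\in[0,T]$, in either order, with $\lambda|t_1-t_0|\le\gamma_1/4$. Let $p_0$ be a Lipschitz function on $\Gamma_0$ with
$$\gamma_1/2\le p_0<1-\lambda|t_1-t_0|.$$
Put $E(\xi,t)=\int_{t_0}^tb(\xi,\tau)\,d\tau$. We claim that
$$
\sup_{\xi\ne\zeta}\frac{|W(t_0)|}{d^{\,p_0(\xi)}}<\infty\quad\Longrightarrow\quad\sup_{\xi\ne\zeta}\frac{|W(t_1)|}{d^{\,p_0(\xi)+E(\xi,t_1)}}<\infty.\tag{20}
$$
For $\eta>0$ and $t$ between $t_0$ and $t_1$, let
$$
w_\xi(r,t)=r^{E(\xi,t)}\big(r^{p_0(\xi)}+\eta\,r^{\gamma_1/2}\big),\qquad S(t)=\sup_{\xi\ne\zeta}\frac{|W(t)|}{w_\xi(d,t)} .
$$
The function $S$ is bounded, because $E+\gamma_1/2\le\gamma_1$.

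Both exponents in $w_\xi$ lie in a fixed compact subset of $(0,1)$. Hence $d\le w_\xi(d,t)$, and (8) gives
$$\mathcal I_\xi(d,t)\le CS(t)\,w_\xi(d,t).$$
The exponents are $\gamma_1$-Hölder in $\xi$, and $d^{\gamma_1}\log(1/d)$ is bounded. So $w_\zeta(d,t)\le Cw_\xi(d,t)$. Finally,
$$\partial_tw_\xi(d,t)=-b(\xi,t)\log(1/d)\,w_\xi(d,t).$$
Thus (19) yields
$$\Big|\frac d{dt}\,\frac{W}{w_\xi(d,t)}\Big|\le C(1+S(t)),$$
with $C$ independent of $\eta$. By Gronwall's lemma, $S(t_1)\le C(1+S(t_0))$. Letting $\eta\to0$ proves (20).

*Step 3: the local exponent.* Fix $\xi_0\in\Gamma_0$ and put $\kappa(t)=\min\{\mathfrak s(\xi_0,t)-m,\,1\}\ge\gamma_1$. By Lemma 5 and (16), $\kappa(t)$ is the supremum of those $c<1$ for which $G(\cdot,t)$ is $c$-Hölder near $\xi_0$.

Take $t_0,t_1$ as in Step 2, and take
$$\gamma_1/2<c<\min\{\kappa(t_0),\,1-\lambda|t_1-t_0|\}.$$
Then $G(\cdot,t_0)$ is $c$-Hölder on $\Gamma_0\cap B(\xi_0,2r)$ for some $r>0$. Choose a Lipschitz function $p_0$ with values in $[\gamma_1/2,c]$, equal to $c$ at $\xi_0$ and to $\gamma_1/2$ outside $B(\xi_0,r)$.

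The hypothesis of (20) holds. Its conclusion, together with the continuity of the exponent in $\xi$, gives $\kappa(t_1)\ge c+E(\xi_0,t_1)$. Therefore
$$
\kappa(t_1)\ge\min\{\kappa(t_0),\,1-\lambda|t_1-t_0|\}+\int_{t_0}^{t_1}b(\xi_0,\tau)\,d\tau.\tag{21}
$$
This also holds with $t_0$ and $t_1$ exchanged. It follows that $|\kappa(t_1)-\kappa(t_0)|\le2\lambda|t_1-t_0|$, so $\kappa$ is continuous.

Near a time at which $\kappa<1$, the minimum in (21) is its first entry. The two inequalities then give
$$\kappa(t_1)-\kappa(t_0)=\int_{t_0}^{t_1}b(\xi_0,\tau)\,d\tau .$$
Since $b$ is continuous and $T<\gamma/\lambda$ was arbitrary, Theorem 2 follows. ∎

## 7. Proof of Theorem 3

Lemma 4 gives (a)⇔(b), and Theorem 1 gives (b)⇒(c).

Suppose $\lambda>0$. Since $a$ is odd, there is $\nu_0$ with $a(\nu_0)=-\lambda$. Choose a $C^{m,\gamma}$ domain with a boundary point $\xi$ at which the outer normal is $\nu_0$, and near which the boundary is congruent to the graph of $|u|^{m+\gamma}$, with $\xi$ corresponding to $u=0$. Then $\mathfrak s(\xi,0)=m+\gamma$.

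Since $b(\xi,\cdot)$ is Lipschitz and $b(\xi,0)=-\lambda$, Theorem 2 gives
$$\mathfrak s(\xi,t)=m+\gamma-\lambda t+O(t^2).$$
So the unique solution is not $C^{m,\gamma}$ at any sufficiently small positive time. Hence (c) fails, and the rate $\lambda$ in Theorem 1 cannot be lowered.

Finally, let $k(x)=|x|^{1-n}e_n$. Then $a(\nu)=\lambda\,\nu\cdot e_n$ with $\lambda=\mathcal H^{n-2}(S^{n-2})$. Take a $C^{1,\gamma}$ domain that is invariant under $(u,x_n)\mapsto(-u,x_n)$ and coincides near $0$ with $\{x_n>|u|^{1+\gamma}\}$.

By uniqueness, the flow commutes with this symmetry. So $X_t(0)$ stays on the vertical axis, and the normal there is $\pm e_n$. By continuity it is $-e_n$. Theorem 2 gives
$$\mathfrak s(0,t)=1+\gamma-\lambda t\qquad(0\le t<T_*=\gamma/\lambda).$$
Suppose the patch solution extended to $[0,T_*]$ with $D_{T_*}$ a $C^{1,\varepsilon}$ domain. Apply Theorem 1 to the kernel $-k$, starting from $D_{T_*}$. By uniqueness, $D_t$ would be a $C^{1,\varepsilon/2}$ domain for all $t$ close to $T_*$. This contradicts $\mathfrak s(0,t)\to1$. ∎

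## References

1. H. Bahouri, J.-Y. Chemin, *Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides*, Arch. Rational Mech. Anal. 127 (1994).
2. A. Bertozzi, P. Constantin, *Global regularity for vortex patches*, Comm. Math. Phys. 152 (1993).
3. A. Bertozzi, J. Garnett, T. Laurent, J. Verdera, *The regularity of the boundary of a multidimensional aggregation patch*, arXiv:1507.07831.
4. A. P. Calderón, A. Zygmund, *On singular integrals*, Amer. J. Math. 78 (1956).
5. J. C. Cantero, *$C^\gamma$ well-posedness of some non-linear transport equations*, arXiv:2103.06755.
6. J. C. Cantero, A. Clop, D. Faraco, D. Horas, J. Mateu, J. Orobitg, B. Sengupta, *Well-posedness of compressible 2D nonlinear transport equations and quasiconformal maps*, arXiv:2611.23073.
7. J. C. Cantero, M. Magaña, *Persistence of $C^2$ regularity for aggregation patches and a classification for linear transforms of the Newtonian gradient*, arXiv:2611.03258.
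8. J. C. Cantero, J. Mateu, J. Orobitg, J. Verdera, *The regularity of the boundary of vortex patches for some non-linear transport equations*, arXiv:2103.05356.
9. J.-Y. Chemin, *Persistance de structures géométriques dans les fluides incompressibles bidimensionnels*, Ann. Sci. École Norm. Sup. 26 (1993).
10. A. Clop, R. Jiang, J. Mateu, J. Orobitg, *Linear transport equations for vector fields with subexponentially integrable divergence*, arXiv:1502.05303.
11. D. Cobb, *On the well-posedness of a fractional Stokes-transport system*, arXiv:2301.10511.
12. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
13. A. Kiselev, X. Luo, *Illposedness of $C^2$ vortex patches*, arXiv:2204.06416.
14. M. Magaña, *Unified theory for regularity persistence of vortex patch boundaries*, arXiv:2608.02033.
15. M. Magaña, J. Mateu, J. Orobitg, *The regularity of the boundary of vortex patches for the quasi-geostrophic shallow-water equations*, arXiv:2602.22767.
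16. P. B. Mucha, *Transport equation: extension of classical results for div $b\in$ BMO*, arXiv:0806.1902.
17. R.-O. Radu, *Existence and regularity for vortex patch solutions of the 2D Euler equations*, arXiv:2211.07808.
18. A. Seeger, *Singular integral operators with rough convolution kernels*, J. Amer. Math. Soc. 9 (1996).
19. C. Tan, L. Xue, Z. Xue, *A revisit of patch solutions for the 2D Loglog-Euler type equation*, arXiv:2510.18759.
20. J. Verdera, *The global regularity of vortex patches revisited*, arXiv:2110.00561.
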